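\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\k}{\Bbbk}
\renewcommand{\hom}{\mathrm{Hom}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathbf{K}}

\title[Ringel duality and Dold--Puppe derivation]{A short proof of Touz\'e's theorem on Ringel duality and Dold--Puppe derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Touz\'e proved that, for strict polynomial functors over a principal ideal domain, Dold--Puppe derivation with height $n$ is a shift of the $n$-th power of Ringel duality, compatibly with triangles and with tensor products. We give a short proof, in which the comparison map is evaluation on a top exterior form.
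\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Touz\'e \cite{T} which identifies two operations on strict polynomial functors. One comes from topology, the other from representation theory.

The first is due to Dold and Puppe \cite{DP}. Let $K(n)$ be the simplicial $\k$-module whose normalized chains consist of one copy of $\k$ in degree $n$. For a functor $F$, additive or not, and a free module $V$, the derived functors $L_*F(V;n)$ are the homotopy groups of $F(K(n)\otimes V)$. This construction lifts to an operation $L(-;n)$ on complexes of strict polynomial functors.

The second is Ringel duality for Schur algebras \cite{Ringel,Donkin}. Cha{\l}upnik \cite{Ch} expressed it on strict polynomial functors of degree $d$ as the derived functor $\Theta$ of the internal $\hom$ out of the exterior power $\Lambda^d$; see also \cite{Krause}.

\subsection*{Main result}
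Let $\k$ be a PID, and let $\Sigma$ shift complexes of functors of degree $d$ by $d$ places. Touz\'e's theorem (theorem \ref{thm-main} below) says that $L(-;n)$ preserves the bounded derived category, and that on this category
$$L(-;n)\simeq \Sigma^n\circ\Theta^n,$$
both as triangle functors and as monoidal functors.

Our proof starts from the fact that $K(1)_d$ is free of rank $d$, with a standard basis $b_1,\dots,b_d$. Put $\omega_d=b_1\wedge\dots\wedge b_d$. Up to sign, the comparison map for $n=1$ is
$$\hom\big(\Lambda^d,F(-\otimes V)\big)\to F(K(1)_d\otimes V),\qquad f\mapsto f(\omega_d).$$
Its values are cycles, because $\Lambda^d(\k^{d-1})=0$. It is monoidal, because the shuffle product of $\omega_d$ and $\omega_e$ is the coproduct of $\omega_{d+e}$. Monoidality reduces the theorem to the case $F=S^m$, $V=\k$, where it amounts to the contractibility of a simplex. To pass to arbitrary $n$, we use the strict associativity and commutativity of shuffles.

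\subsection*{Earlier work}
The only proof of the full statement known to us is that of \cite{T}. For $n=1$, it constructs a multiplicative family of injective coresolutions of the $\Lambda^d$, rewrites $\Theta$ by duality as a $\hom$ between complexes, and reaches $L(-;1)$ through two auxiliary monoidal functors \cite[section 5.3]{T}. For the iteration, it obtains compatibility with products up to homotopy, by replacing complexes with simplicial objects and applying acyclic models to a $6$-simplicial object \cite[section 4.4]{T}.

None of these constructions is needed here, since both compatibilities are equalities of explicit chain maps. We also do without two external inputs of \cite{T}: the finite global dimension of Schur algebras, and the exponential formula for morphisms from $\Lambda^{d+e}$ to a tensor product. That $\Theta$ preserves boundedness and tensor products comes out of the proof. Besides general homological algebra, we use only the Yoneda description of the injectives, the Dold--Kan correspondence and the Eilenberg--Zilber theorem for bisimplicial modules.

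Several ingredients are not new. For $F=S^d$, our map is the classical antisymmetrization into the bar construction of a symmetric algebra. It is used in \cite{T}, where it is also studied by reduction to one variable. The use of bar constructions for these $\Ext$ groups goes back to Akin \cite{Akin} and is developed in \cite{TBar}. Raicu and VandeBogert \cite[section 2.2]{RV} compute $\Ext^*(\Lambda^d,F)$ by a complex of weight spaces, relying on a resolution of Maliakas \cite{Mal}; this amounts to the case $n=1$, $V=\k$ of the theorem, in homology and without products. The shuffle identities go back to Eilenberg and Mac Lane \cite{EML}. Our contribution is to define the comparison by evaluation, and to see that these identities settle the iteration.

\subsection*{Organization of the paper}
Section \ref{sec-str} fixes notation and defines $\Theta$. Section \ref{sec-DP} treats derivation and its iterates. The theorem is stated and proved in section \ref{sec-main}.

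\section{Strict polynomial functors and Ringel duality}\label{sec-str}

\subsection{Recollections}
Throughout, $\k$ is a PID, $\V$ is the category of free $\k$-modules of finite rank, and $b_1,\dots,b_r$ is the standard basis of $\k^r$. The category $\Gamma^d\V$ has the objects of $\V$, and its morphisms $V\to W$ are the $\mathfrak{S}_d$-equivariant linear maps $V^{\otimes d}\to W^{\otimes d}$. We write $\P_d$ for the category of $\k$-linear functors $\Gamma^d\V\to\V$, and $\P=\bigoplus_{d\ge0}\P_d$. A linear map $u$ acts on $F\in\P_d$ through $u^{\otimes d}$. Exact sequences and tensor products are defined on values. We put $F_V(W)=F(W\otimes V)$.

Let $\mu=(\mu_1,\dots,\mu_r)$ be a tuple of nonnegative integers with sum $d$, and let $S^\mu=S^{\mu_1}\otimes\dots\otimes S^{\mu_r}$ be the corresponding product of symmetric powers. We need three basic facts; see \cite[section 2]{FS} and \cite[section 2]{SFB}.

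\begin{enumerate}
\item[(P1)] \emph{Weights.} Projecting $(\k^r)^{\otimes d}$ onto the span of the basis tensors which contain each $b_a$ exactly $\mu_a$ times defines an idempotent of $\Gamma^d\V$. These idempotents split $F(\k^r)$ into weight spaces $F(\k^r)_\mu$. If $\mu_a=0$, the idempotent factors through the coordinate hyperplane $W$ omitting $b_a$, so $F(\k^r)_\mu$ lies in the image of $F(W)$.
\item[(P2)] \emph{Injectives.} The exact category $\P_d$ has enough injectives, namely the direct summands of finite sums of functors $S^d_{\k^r}=\bigoplus_\mu S^\mu$. Hence injectives are stable under tensor products and under $J\mapsto J_V$.
\item[(P3)] \emph{Yoneda lemma.} The module $\hom_\P(F,S^\mu)$ is the linear dual of $F(\k^r)_\mu$. The pairing sends $(f,x)$ to the coefficient of $b_1^{\mu_1}\otimes\dots\otimes b_r^{\mu_r}$ in $f(x)$.
\end{enumerate}

\subsection{Complexes and derived categories}
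Complexes are graded homologically, with $C^i=C_{-i}$. Tensor products and total complexes follow the Koszul sign rule. The suspension $sC$ has elements $sx$ of degree $|x|+1$, with $\partial sx=-s\partial x$.

We write $\Ch^b$, $\Ch^-$, $\Ch^+$ for the complexes in $\P$ such that $C_i=0$ for $|i|\gg0$, $i\ll0$, $i\gg0$ respectively. In $\Ch^+$ we only allow complexes involving finitely many of the $\P_d$. Quasi-isomorphisms are defined on values. Since $\k$ is a PID, they are homotopy equivalences on each value, so tensor products preserve them. Inverting them gives symmetric monoidal triangulated categories $\DD^b$, $\DD^-$, $\DD^+$. The functors $\DD^b\to\DD^\pm$ are fully faithful, and we identify $\DD^b$ with its essential images. The homotopy category of complexes of injectives maps to $\DD^+$ by a triangle equivalence $\KK^+(\Inj)\to\DD^+$ \cite[sections 11 and 12]{Keller}.

We shall use the usual comparison principle for bicomplexes (apply \cite[2.7.3]{Weibel} to the cone).
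\begin{enumerate}
\item[(B)] Consider a morphism between bicomplexes which have finitely many nonzero terms in each total degree. If it is a quasi-isomorphism on every row, or on every column, then it is one on total complexes.
\end{enumerate}

If $\Phi$ is a lax monoidal functor, we call $\Phi C\otimes\Phi D\to\Phi(C\otimes D)$ its \emph{product} and write it $x\otimes y\mapsto x\cdot y$. We say that $\Phi$ is monoidal when its product and unit are invertible. A natural transformation is \emph{compatible} if it commutes with the products, the units and the suspension isomorphisms $\Phi s\simeq s\Phi$. Thus a compatible isomorphism is one of triangle functors and of monoidal functors at once. Compatible isomorphisms remain so when inverted, composed with one another, or composed with lax monoidal triangle functors.

\subsection{Ringel duality}
Let $\Delta:\Lambda^{d+e}\to\Lambda^d\otimes\Lambda^e$ be the comultiplication. For $F\in\P_d$, define $\H F\in\P_d$ by
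$$\H F(V)=\hom_\P(\Lambda^d,F_V).$$
The functor $\H$ is lax monoidal, with product $f\cdot g=(f\otimes g)\circ\Delta$ and unit $\k=\H\k$. In \cite{T} it is written $\hom_\P(\Lambda^d\circ\hom(V,-),F)$. The adjunction between $-\otimes V$ and $\hom(V,-)$ identifies the two descriptions, and it respects products because $\Delta$ is natural.

We apply $\H$ and its product to complexes term by term, without signs. By (P2) the equivalence $\KK^+(\Inj)\to\DD^+$ is monoidal. So it has a monoidal triangle quasi-inverse $\rho$, with a compatible isomorphism $\rho C\simeq C$. \emph{Ringel duality} is the lax monoidal triangle functor
$$\Theta=\H\circ\rho:\DD^+\to\DD^+.$$
Up to compatible isomorphism it does not depend on the choice of coresolutions. On $\DD^b$ it is therefore the functor of \cite{T}, where bounded coresolutions are used. We need only one computation of $\H$.

\begin{lemma}\label{lm-H}
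We have $\H S^1(\k)=\k$, and $\H S^m(\k)=0$ for $m\ge2$. For every tuple $\mu$ of positive integers, the product $\bigotimes_a\H S^{\mu_a}(\k)\to\H S^\mu(\k)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\mu$ have $r$ entries and sum $d$. By (P3), $\H S^\mu(\k)$ is dual to $\Lambda^d(\k^r)_\mu$. If some $\mu_a\ge2$, then $r<d$ and this module is zero. The same holds for the tuple $(\mu_a)$, so both sides of the product vanish. Otherwise $r=d$, and $\Lambda^d(\k^d)_\mu$ is free on $b_1\wedge\dots\wedge b_d$. The product of $d$ copies of the identity $\Lambda^1\to S^1$ sends this element to $\sum_\sigma\mathrm{sgn}(\sigma)\,b_{\sigma(1)}\otimes\dots\otimes b_{\sigma(d)}$. The coefficient of $b_1\otimes\dots\otimes b_d$ is $1$, so this product is a basis of $\H S^\mu(\k)$.
\end{proof}

\section{Dold--Puppe derivation}\label{sec-DP}

\subsection{Shuffle maps}
Let $\N$ denote normalized chains, that is, chains modulo degenerate elements. They form a natural direct summand of the unnormalized chains, and the projection is a homotopy equivalence. The Dold--Kan correspondence states that $\N$ is an equivalence from simplicial modules to nonnegative complexes, under which simplicially homotopic maps correspond to chain homotopic maps \cite[8.3.8 and 8.4.1]{Weibel}.

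Let $Z$ be an $r$-simplicial module, let $z\in Z_{p_1,\dots,p_r}$ and let $p=\sum p_a$. Consider the words $w$ of length $p$ in which each letter $a\in\{1,\dots,r\}$ occurs $p_a$ times. Define a monotone map $w_a:[p]\to[p_a]$ by letting $w_a(m)$ count the occurrences of $a$ among the first $m$ letters. Let $\mathrm{inv}(w)$ be the number of pairs of positions at which a larger letter precedes a smaller one. Put
$$\nabla_r z=\sum_w(-1)^{\mathrm{inv}(w)}(w_1,\dots,w_r)^*z\ \in Z_{p,\dots,p}.$$
Then $\nabla=\nabla_2$ is the usual shuffle map. The Eilenberg--Zilber theorem states that, for a bisimplicial module, $\nabla$ induces a homotopy equivalence from the total complex of the normalized bicomplex to the normalized chains of the diagonal \cite[section 2]{DP}, \cite[section 8.5]{Weibel}.

\begin{lemma}[compare {\cite[section 5]{EML}}]\label{lm-shuffle}~
\begin{enumerate}
\item[(i)] Apply $\nabla_l$ in the first $l$ directions, $\nabla_{r-l}$ in the others, and then $\nabla$ in the two resulting directions. The composite is $\nabla_r$.
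\item[(ii)] Interchanging the directions $a$ and $a+1$ multiplies $\nabla_rz$ by $(-1)^{p_ap_{a+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word $w$ amounts to three words: its subword $u$ of letters $\le l$, its subword $v$ of letters $>l$, and the word $t$ in $1,2$ which records to which subword each position belongs. We have $w_a=u_a\circ t_1$ for $a\le l$, $w_a=v_a\circ t_2$ for $a>l$, and $\mathrm{inv}(w)=\mathrm{inv}(u)+\mathrm{inv}(v)+\mathrm{inv}(t)$. This gives (i). For (ii), each of the $p_ap_{a+1}$ pairs formed by a letter $a$ and a letter $a+1$ is an inversion for exactly one of the two orders.
\end{proof}

\subsection{Derivation of complexes}
Let $X$ be a simplicial object of $\V$ and let $C\in\Ch^-$. We define $L_XC(V)$ as the total complex of the bicomplex $\N_p\,C_i(X\otimes V)$, with differential $\partial_C+(-1)^i\partial_X$. The unit is $\k=L_X\k$, and the product is
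\begin{equation}\label{eq-prod}
x\cdot y=(-1)^{pj}\,\nabla(x\otimes y),\qquad x\in C_i(X_p\otimes V),\quad y\in D_j(X_q\otimes V).
\end{equation}
\emph{Derivation with height $n$} is $L(-;n)=L_{K(n)}$. The definition in \cite{T} uses the same formulas with unnormalized chains. The projection onto normalized chains is a compatible transformation, and a quasi-isomorphism by (B), so the two definitions agree on $\DD^-$.

\begin{proposition}\label{prop-L}
The functor $L_X$ induces a symmetric monoidal triangle endofunctor of $\DD^-$. A simplicial homotopy equivalence $X\to Y$ induces a compatible isomorphism $L_X\simeq L_Y$ on $\DD^-$.
\end{proposition}
\begin{proof}
The functor $L_X$ commutes strictly with suspension and cones. It preserves homotopies, and it preserves quasi-isomorphisms by (B). The sign in \eqref{eq-prod} is the Koszul sign which reorders the degrees $(i,p,j,q)$ as $(i,j,p,q)$. After this reordering, the product is the morphism $\nabla$ of bicomplexes graded by $(i+j,p+q)$. It is a quasi-isomorphism by the Eilenberg--Zilber theorem and (B). It is unital by definition, associative by lemma \ref{lm-shuffle}(i) with $r=3$, and symmetric by lemma \ref{lm-shuffle}(ii) with $r=2$.

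All this structure is natural in $X$. Every functor preserves simplicial homotopies, so the last assertion follows from (B).
\end{proof}

\subsection{Iterated derivations}

\begin{proposition}\label{prop-iter}
For $n\ge1$ there is a compatible isomorphism $L(-;n)\simeq L(-;1)^n$ on $\DD^-$.
\end{proposition}
\begin{proof}
The complex $L_YL_XC(V)$ is obtained from the modules $C_i(X_p\otimes Y_q\otimes V)$ by normalizing, and totalizing in the order $(i,p,q)$. Shuffling the two simplicial directions gives a natural map
$$\zeta:L_YL_XC\to L_{X\otimes Y}C.$$
It is a quasi-isomorphism by the Eilenberg--Zilber theorem and (B). Its formula does not involve $i$, so it commutes with suspension. It also preserves units.

For products, let $x$ and $y$ have tridegrees $(i,p,q)$ and $(j,p',q')$. Then $x\otimes y$ has degree $(p,q,p',q')$ in a $4$-simplicial module. By lemma \ref{lm-shuffle}(i),
$$\zeta x\cdot\zeta y=(-1)^{(p+q)j}\,\nabla_4(x\otimes y).$$
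To form $\zeta(x\cdot y)$, we shuffle the directions $2,4$ with the sign $(-1)^{q(j+p')}$, then the directions $1,3$ with the sign $(-1)^{pj}$, and then the two resulting directions. By lemma \ref{lm-shuffle}(i), the three shuffles compose to $\nabla_4$ for the order $1,3,2,4$. By lemma \ref{lm-shuffle}(ii), this is $(-1)^{qp'}\nabla_4$. Hence $\zeta(x\cdot y)=\zeta x\cdot\zeta y$, and $\zeta$ is compatible.

Finally, the Dold--Kan correspondence turns the homotopy equivalence
$$\nabla:\N K(n+1)=\N K(n)\otimes\N K(1)\to\N(K(n)\otimes K(1))$$
into a simplicial homotopy equivalence $K(n+1)\to K(n)\otimes K(1)$. We obtain compatible isomorphisms $L_{K(1)}L_{K(n)}\simeq L_{K(n)\otimes K(1)}\simeq L_{K(n+1)}$, and conclude by induction.
\end{proof}

\subsection{Height one}
From now on we write $K=K(1)=\k[\Delta^1]/\k[\partial\Delta^1]$. Then $K_p=\k^p$, where $b_a$ is the map $[p]\to[1]$ which jumps between $a-1$ and $a$. The face $d_0$ kills $b_1$, the face $d_p$ kills $b_p$, and an inner face $d_j$ identifies $b_j$ with $b_{j+1}$; the basis is then renumbered in order. The images of the degeneracies $K_{p-1}\to K_p$ are the $p$ coordinate hyperplanes. We put
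$$\omega_d=b_1\wedge\dots\wedge b_d\in\Lambda^d(K_d),\qquad \omega_0=1.$$

\begin{lemma}\label{lm-K}~
\begin{enumerate}
\item[(i)] All faces of $\omega_d$ vanish, and $\nabla(\omega_d\otimes\omega_e)=\Delta(\omega_{d+e})$.
\item[(ii)] The complex $L_KS^1(\k)$ is $\k b_1$, placed in degree $1$. For $m\ge2$, the complex $L_KS^m(\k)$ is contractible.
\item[(iii)] For $F\in\P_d$, the complex $L_KF$ is concentrated in degrees $0,\dots,d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The faces lie in $\Lambda^d(\k^{d-1})=0$. Let $w$ be a word whose letters $1$ occupy the positions $a_1<\dots<a_d$ and whose letters $2$ occupy the positions $c_1<\dots<c_e$. Then $w_1^*b_l=b_{a_l}$ and $w_2^*b_l=b_{c_l}$. So
$$\nabla(\omega_d\otimes\omega_e)=\sum_w(-1)^{\mathrm{inv}(w)}\,(b_{a_1}\wedge\dots\wedge b_{a_d})\otimes(b_{c_1}\wedge\dots\wedge b_{c_e}),$$
which is the formula defining $\Delta(\omega_{d+e})$.

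(ii) The monomials $b_1^{m_1}\cdots b_p^{m_p}$ of degree $m$ with all $m_a\ge1$ form a basis of $\N_pS^m(K)$. This settles $m=1$. Label such a monomial by its set of partial sums
$$\{m_1,\ m_1+m_2,\ \dots,\ m_1+\dots+m_{p-1}\}.$$
Each subset of $\{1,\dots,m-1\}$ occurs exactly once. The outer faces are zero, and an inner face $d_j$ deletes the $j$-th element. Up to a shift, we get the augmented chain complex of the simplex with vertex set $\{1,\dots,m-1\}$, which is contractible for $m\ge2$.

(iii) If $p>d$, every weight of $F_V(\k^p)$ has a zero entry. By (P1), every weight space is then degenerate.
\end{proof}

By (iii), $L_K$ preserves $\Ch^b$. Moreover, its bicomplexes satisfy the finiteness condition of (B) for $C\in\Ch^+$ as well. So the proof of proposition \ref{prop-L} also makes $L_K$ a symmetric monoidal triangle endofunctor of $\DD^b$ and of $\DD^+$.

\section{Main theorem}\label{sec-main}

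\subsection{The functor $\Sigma$ and the statement}
For a complex $C$ in $\P_d$, put $\Sigma C=s^dC$, and extend additively to complexes in $\P$. This is an invertible monoidal triangle functor. Its suspension isomorphism and its product are given by the Koszul rule, as in \cite[section 5.1]{T}:
$$s^dsx\mapsto(-1)^d\,ss^dx,\qquad s^dx\cdot s^ey=(-1)^{e|x|}\,s^{d+e}(x\otimes y).$$

\begin{theorem}[Touz\'e {\cite[section 5.2]{T}}]\label{thm-main}
Let $\k$ be a PID and $n\ge1$. Then $L(-;n):\DD^-\to\DD^-$ restricts to a symmetric monoidal triangle endofunctor of $\DD^b$, and $\Theta$ restricts to a monoidal triangle endofunctor of $\DD^b$. On $\DD^b$ there is an isomorphism
$$L(-;n)\simeq\Sigma^n\circ\Theta^n$$
which respects both the triangle and the monoidal structures.
\end{theorem}

For $F\in\P_d$, taking homology gives isomorphisms $L_{nd-i}F(V;n)\simeq H^i(\Theta^nF)(V)$, natural in $F$ and $V$.

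\subsection{The evaluation map}
Let $C\in\Ch^+$ be a complex in $\P_d$. An element of degree $i$ of $\H C(V)$ is a morphism $f:\Lambda^d\to(C_i)_V$, so that $f(\omega_d)\in C_i(K_d\otimes V)$. We define
$$\theta_C:\Sigma\H C\to L_KC,\qquad \theta(s^df)=(-1)^{di}f(\omega_d),$$
and extend additively to $\Ch^+$. Morphisms $V\to V'$ of $\Gamma^d\V$ and chain maps $C\to C'$ act on $f$ by postcomposition. So $\theta$ consists of morphisms of strict polynomial functors, and is natural in $C$.

\begin{lemma}\label{lm-compatible}
The map $\theta_C$ is a chain map, and the transformation $\theta$ is compatible.
\end{lemma}
\begin{proof}
Being natural, $f$ commutes with the simplicial operators of $K$. By lemma \ref{lm-K}(i), the faces of $f(\omega_d)$ vanish. Hence
$$\partial\theta(s^df)=(-1)^{di}(\partial_Cf)(\omega_d)=(-1)^d\theta(s^d\partial_Cf)=\theta(\partial s^df).$$
Next, $\theta(s^dsf)=(-1)^d\,s\theta(s^df)$, which is compatibility with suspension. For $d=0$ the map $\theta$ is the identity, so it preserves units.

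Finally, let $g:\Lambda^e\to(D_j)_V$. By lemma \ref{lm-K}(i) again,
$$\nabla\big(f(\omega_d)\otimes g(\omega_e)\big)=(f\otimes g)(\Delta\omega_{d+e})=(f\cdot g)(\omega_{d+e}).$$
Therefore
\begin{align*}
\theta(s^df)\cdot\theta(s^eg)&=(-1)^{di+ej+dj}\,(f\cdot g)(\omega_{d+e}),\\
\theta(s^df\cdot s^eg)&=(-1)^{ei+(d+e)(i+j)}\,(f\cdot g)(\omega_{d+e}),
\end{align*}
and the two exponents differ by $2ei$.
\end{proof}

\begin{lemma}\label{lm-qis}
If $J\in\Ch^+$ is a complex of injectives, then $\theta_J$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We may assume that $J$ is a complex in $\P_d$. The sign $(-1)^{di}$ identifies $\Sigma\H J$ with the total complex of the bicomplex having $\H J_i$ in bidegree $(i,d)$, and $\theta_J$ then comes from a morphism of bicomplexes. By (B), we may take $J$ to be a single injective.

The value of $\theta_J$ on $V$ is the value of $\theta_{J_V}$ on $\k$. By (P2) and additivity, it thus suffices to treat $J=S^\mu$ and $V=\k$, where $\mu$ has positive entries. Lemma \ref{lm-compatible} gives a commutative square, whose vertical maps are the products:
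$$\xymatrix@C=1.5cm{
\bigotimes_a\Sigma\H S^{\mu_a}(\k)\ar[r]^-{\bigotimes\theta}\ar[d]&\bigotimes_aL_KS^{\mu_a}(\k)\ar[d]\\
\Sigma\H S^\mu(\k)\ar[r]^-{\theta}&L_KS^\mu(\k).
}$$
The left map is an isomorphism by lemma \ref{lm-H}, and the right map is a quasi-isomorphism by proposition \ref{prop-L}. By lemmas \ref{lm-H} and \ref{lm-K}(ii), each factor of the top map is a homotopy equivalence: for $\mu_a=1$ it sends the generator to $b_1$, and for $\mu_a\ge2$ it goes from zero to a contractible complex. So the bottom map is a quasi-isomorphism.
\end{proof}

\subsection{Proof of theorem \ref{thm-main}}
Lemmas \ref{lm-compatible} and \ref{lm-qis} give compatible isomorphisms on $\DD^+$:
$$\Sigma\Theta=\Sigma\H\rho\xrightarrow{\ \theta\ }L_K\,\rho\simeq L_K.$$
The functors $L_K$ and $\Sigma^{-1}$ preserve $\DD^b$ and have invertible products and units. So the same holds for $\Theta$, and we have a compatible isomorphism $\Sigma\Theta\simeq L(-;1)$ of endofunctors of $\DD^b$. By proposition \ref{prop-iter}, $L(-;n)$ preserves $\DD^b$ too. It is a symmetric monoidal triangle functor by proposition \ref{prop-L}.

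The functor $\Sigma$ preserves complexes of injectives, and $\H\Sigma=\Sigma\H$ on them. The two sides have the same unit, the same suspension sign $(-1)^d$, and the same product $s^df\otimes s^eg\mapsto(-1)^{e|f|}s^{d+e}(f\cdot g)$. This gives a compatible isomorphism $\Theta\Sigma\simeq\Sigma\Theta$. Together with proposition \ref{prop-iter}, we obtain compatible isomorphisms on $\DD^b$:
$$L(-;n)\simeq L(-;1)^n\simeq(\Sigma\Theta)^n\simeq\Sigma^n\Theta^n.$$
This proves the theorem.\qed

\end{document}
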